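# Exact ground states and zig-zag droplets in quasi-one-dimensional classical Wigner crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study classical particles with repulsion $r^{-n}e^{-\kappa r}$ in a channel potential $|y|^\alpha$, leaving both coordinates of every particle free. For $\alpha>2$ we prove that the zig-zag is the unique ground state at low density. For $\alpha\le2$ and summable interactions we derive a nonlocal Ginzburg-Landau functional, with an error bound uniform in the particle number, and use it to locate the ground-state transition in a narrow strip. If the parabolic transition is continuous, then for $\alpha=2-\varepsilon$ with small $\varepsilon$ the particles do not leave the chain one at a time. For $\kappa>0$ or $n>2$ the whole chain jumps to a zig-zag. For $\kappa=0$ and $1<n<2$ the particles leave in droplets whose size diverges as $\varepsilon^{-1/(4-2n)}$, and for $n=2$ the size is exponential in $\varepsilon^{-1/2}$. The leading coefficients are obtained analytically.

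## I. Introduction

Trapped ions, electrons on helium and dust grains in a plasma form chains when they are held in a narrow channel. The first structural change that follows on compressing a single chain is usually the zig-zag transition [1,2].

The shape of the channel affects this transition [3]. Galván-Moya and Peeters [4] constructed a Ginzburg-Landau theory for the confinement $|y|^\alpha$, with the longitudinal positions pinned. Combining it with simulations, they concluded that the chain is always unstable for $\alpha>2$, buckles continuously for $\alpha=2$, and expels single particles for $\alpha<2$. Other channel shapes were later treated by comparing the energies of trial structures [5].

For $\alpha=2$, Cartarius, Morigi and Minguzzi [6] and Dessup, Coste and Saint Jean [7] showed that longitudinal relaxation lowers the quartic coefficient and can make the transition first order. Their analyses rest on long-wavelength expansions and simulations. To our knowledge, the ground state for $\alpha\neq2$ has not been determined analytically among all configurations, and the number of particles that leave the chain together has not been calculated.

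The present paper addresses both questions. For $\alpha>2$ we compare the zig-zag with every periodic configuration in the plane. For $\alpha\le2$ we treat every periodic configuration in a strip $|y|\le\rho$, where $\rho$ is small but independent of $\alpha$ and of the particle number. Close to $\alpha=2$ the structures we find are much narrower than this strip.

Several ingredients are borrowed. Grouping pairs by neighbor order and using convexity goes back to Ventevogel [8], and the estimate of wall energies to Modica and Mortola [9]. That a long-range tail breaks up phase coexistence is known from Ref. [10]. The competition between walls and an $r^{-n}$ tail, including the special role of $n=2$, is known for frustrated Ising chains [11,12]. Here that competition is derived from the particle model, with controlled errors.

Section II introduces the model and derives the functional. Section III treats $\alpha\le2$ and $\alpha>2$ in turn, and Sect. IV summarizes the results and their limits.

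## II. Theoretical framework

The potential energy is
$$E=\upsilon^2\sum_i|y_i|^\alpha+\sum_{i<j}V(r_{ij}),\qquad V(r)=r^{-n}e^{-\kappa r},$$
with real $n\ge1$ and $\kappa\ge0$. Lengths are measured in units of the spacing $1/\eta$ of the reference chain. Thus $\kappa$ and $\upsilon^2$ stand for the quantities $\kappa/\eta$ and $\upsilon^2/\eta^{n+\alpha}$ of Ref. [4]. We put
$$f(t)=V(\sqrt t),\qquad c(r)=-f'(r^2)=\tfrac12(n+\kappa r)r^{-n-2}e^{-\kappa r},\qquad c_k=c(k).$$

Configurations have an even number $N$ of particles per period $L$, labeled in order of increasing $x$. Sums over $i$ cover one period, and sums over $k$ cover $k\ge1$. We write $\langle u\rangle_{ik}=(u_i+\dots+u_{i+k-1})/k$ and define
$$\delta_i=1-(x_{i+1}-x_i),\quad \xi_{ik}=\langle\delta\rangle_{ik},\quad \sigma_i=y_i^2,\quad s_{ik}=(y_{i+k}-y_i)^2.$$
Departures from perfect alternation are measured by
$$\Gamma_{ik}=\big(y_i-(-1)^ky_{i+k}\big)^2,\qquad \Gamma_k=\sum_i\Gamma_{ik},\qquad G=\Gamma_1 .$$
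The triangle inequality gives $\sqrt{\Gamma_k}\le\sqrt{\Gamma_{k-1}}+\sqrt G$, and hence $\Gamma_k\le k^2G$.

Until Sect. III B we assume $n>1$ or $\kappa>0$, and constants $C$ depend only on $n$ and $\kappa$. We work at the pressure $p=2\sum_kk^2c_k$ of the reference chain. Since $\sum_i\xi_{ik}=N-L$, the enthalpy $E+pL$ relative to that chain is exactly
$$H=\sum_{k,i}\phi_k(\xi_{ik},s_{ik})+Q+\sum_i\big(\upsilon^2\sigma_i^{\alpha/2}-\upsilon_c^2\sigma_i\big).\tag{1}$$
Here
$$\phi_k(\xi,s)=f\big(k^2(1-\xi)^2+s\big)-f(k^2)-2k^2c_k\xi+c_ks,$$
$$Q=\sum_k(-1)^{k+1}c_k\Gamma_k,\qquad \upsilon_c^2=4\sum_{k\ \rm odd}c_k .$$
The function $\phi_k$ and its gradient vanish at the origin. For $|\xi|\le1/4$ and $0\le s\le1$, its derivatives of any fixed order obey
$$|\partial_\xi^a\partial_s^j\phi_k|\le Cb_kk^{-2j},\qquad b_k=k^{-n}e^{-\kappa k/2},\qquad \sum_k b_k<\infty.\tag{2}$$

### A. Landau theory with longitudinal relaxation

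For a uniform zig-zag, the first term of Eq. (1) per particle is
$$\Phi(\delta,\sigma)=\sum_{k\ \rm even}\phi_k(\delta,0)+\sum_{k\ \rm odd}\phi_k(\delta,4\sigma)=M\delta^2-2B\delta\sigma+A\sigma^2+\dots,$$
where
$$M=\sum_km_k,\quad m_k=\tfrac12k^2V''(k),\quad B=4\sum_{k\ \rm odd}k^2f''(k^2),\quad A=8\sum_{k\ \rm odd}f''(k^2).$$
Let $\bar\delta(\sigma)=B\sigma/M+O(\sigma^2)$ be the small solution of $\partial_\delta\Phi=0$, and let $P(\sigma)=\Phi(\bar\delta(\sigma),\sigma)$. The enthalpy per particle of the relaxed zig-zag is
$$w(\sigma)=\upsilon^2\sigma^{\alpha/2}-\upsilon_c^2\sigma+P(\sigma),\qquad P=g\sigma^2+O(\sigma^3),\qquad g=A-\frac{B^2}{M}.\tag{3}$$
We keep $P$ exact. Up to normalization, $g$ is the renormalized quartic coefficient of Ref. [6].

For $\kappa=0$, write $\zeta_o(s)=\sum_{k\ \rm odd}k^{-s}$. Then $M=\frac12n(n+1)\zeta(n)$, $B=n(n+2)\zeta_o(n+2)$ and $A=2n(n+2)\zeta_o(n+4)$. Hence $g>0$ exactly when
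$$(n+1)\left[\frac{\zeta(n)\,\zeta_o(n+4)}{\zeta_o(n+2)^2}-1\right]>1.\tag{4}$$
The Euler factor of this ratio at the prime 2 is $1/(1-2^{-n})$. At an odd prime $q$ it is $1+x(1-a)^2/[(1-x)(1-a^2x)]$, with $x=q^{-n}$ and $a=q^{-2}$. The bracket is therefore a series $\sum_{k\ge2}z_kk^{-n}$ with $z_k\ge0$.

Each $(n+1)k^{-n}$ decreases for $n>1$, so the left side of Eq. (4) decreases from $\infty$ to $0$. It equals $1.036$ at $n=2.6$ and $0.996$ at $n=2.65$. Thus $g>0$ exactly for $n<n_*$, where $2.6<n_*<2.65$.

### B. Ginzburg-Landau functional

To describe nonuniform states we introduce
$$\Delta_j=\sum_i(\sigma_{i+j}-\sigma_i)^2,\qquad D=\sum_{j\ge1}J_j\Delta_j,\qquad J_j=\tfrac12\sum_{k>j}(k-j)V''(k).$$
The $J_j$ are positive and summable, and $J_j\sim j^{-n}/2$ when $\kappa=0$. In the strip $|y_i|\le\rho$,
$$\Delta_j\le4\rho^2\Gamma_j\le4\rho^2j^2G.\tag{5}$$

**Proposition.** *Let $\rho$ be small and $|y_i|\le\rho$. Let $H_{\min}(y)$ be the minimum of $H$ over all longitudinal positions, and put $\beta=(B/M)^2$. Then*
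$$\Big|H_{\min}(y)-\Big[\sum_iw(\sigma_i)+Q-\beta D\Big]\Big|\le\omega(\rho)\,(G+D),\tag{6}$$
*where $\omega(\rho)\to0$ as $\rho\to0$, uniformly in $N$, $\alpha$ and $\upsilon$. Moreover,*
$$Q\ge h^2G,\qquad h^2=\sum_k(-1)^{k+1}k^2c_k>0.\tag{7}$$

The error in Eq. (6) vanishes for every uniform state. This is what lets us resolve energy differences that are smaller than any power of $2-\alpha$. The proof has three steps.

#### 1. Gradient term

The function $c$ is completely monotone, so $c_k=\int_0^1z^kd\nu(z)$ with $\nu\ge0$. For a transverse mode of wave number $\pi-q$, summing the geometric series gives
$$\frac QG=\int\frac{z(1-z)\,d\nu(z)}{(1+z)(1+2z\cos q+z^2)}\ \ge\ \int\frac{z(1-z)}{(1+z)^3}\,d\nu(z)=h^2 .$$
This proves Eq. (7).

#### 2. Size of the strain

Since $V''\ge|V'|/r$, the pair energy $f(x^2+s)$ with $s\le4\rho^2$ is convex in $x$ for $x\ge2\rho$. On $[0,\frac12]$, replace it by its tangent at $x=\frac12$. For small $\rho$ this does not raise it: on $[2\rho,\frac12]$ by convexity, and on $[0,2\rho]$ because $f(8\rho^2)$ is large. The modified enthalpy is convex in $\delta$, is at most $H$, and equals $H$ near $\delta=0$.

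By Eq. (2), its gradient there is $2\mathsf M\delta+O(\rho^2+\|\delta\|_\infty^2)$, where $\delta\cdot\mathsf M\delta=\sum_{k,i}m_k\xi_{ik}^2$. The remainder has Lipschitz constant $O(\rho^2+\|\delta\|_\infty)$ in the maximum norm.

The convolution $\mathsf M$ has a summable kernel and a symbol at least $m_1>0$. By Wiener's lemma its inverse also has a summable kernel, and so is bounded in the maximum norm uniformly in $N$. The contraction principle gives a critical point with $|\delta_i|\le C\rho^2$. By convexity it minimizes $H$. It is the only minimizer because the Hessian there is positive definite.

#### 3. Elimination of the strain

We may now assume $|\delta_i|\le C\rho^2$. Write $\delta_i=\bar\delta_i+e_i$ with $\bar\delta_i=\bar\delta(\sigma_i)$, and let $\|\cdot\|$ be the Euclidean norm over a period. Call an error *negligible* if it is at most $\omega(\rho)(G+D+\|e\|^2)$. Split
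$$\phi_k(\xi,s)=\phi_k^0(\xi)+\chi_k(\xi,s),\qquad \phi^0_k(\xi)=\phi_k(\xi,0).$$

*Transverse part.* By Eq. (2), $\partial_s\chi_k$ and $\partial_\xi^2\chi_k$ are $O(\rho^2b_k/k^2)$, and the other second derivatives are $O(b_k/k^2)$. We have
$$s_{ik}=\Gamma_{ik}\ \ (k\ \text{even}),\qquad s_{ik}=2\sigma_i+2\sigma_{i+k}-\Gamma_{ik}\ \ (k\ \text{odd}).\tag{8}$$
Deleting all the $\Gamma_{ik}$ costs $O(\rho^2G)$ and removes the even terms.

For odd $k$, expand $\chi_k$ about $(\bar\delta_i,4\sigma_i)$. The increment of $\xi$ is $\langle e\rangle_{ik}+(\langle\bar\delta\rangle_{ik}-\bar\delta_i)$, and that of $s$ is $2(\sigma_{i+k}-\sigma_i)$. The first of these three pieces has norm at most $\|e\|$. By Eq. (5), the other two have norm $O(k\rho\sqrt G)$. The second-order terms therefore total $O(\rho b_k)(G+\|e\|^2)$.

For the first-order terms we use
$$\sum_iF_1(\sigma_i)\big[F_2(\sigma_{i+j})-F_2(\sigma_i)\big]=O\big(\|F_1'\|_\infty\|F_2'\|_\infty\Delta_j\big),$$
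which follows on subtracting the vanishing sum $\sum_i\int_{\sigma_i}^{\sigma_{i+j}}F_1\,dF_2$. It shows that the terms without $e$ are $O(\rho^2b_kG)$. In the remaining term, summation by parts replaces $\langle e\rangle_{ik}$ by $e_i$ at a cost $O(\rho b_k\sqrt G\|e\|)$. Up to a negligible error,
$$\sum_{k,i}\chi_k=\sum_{k\ \rm odd}\sum_i\big[\chi_k+e_i\,\partial_\xi\chi_k\big](\bar\delta_i,4\sigma_i).\tag{9}$$

*Longitudinal part.* Define the summed variance
$$\mathcal V_k=\sum_i\big(\langle\sigma^2\rangle_{ik}-\langle\sigma\rangle_{ik}^2\big)=k^{-2}\sum_{j<k}(k-j)\Delta_j,$$
so that $\sum_km_k\mathcal V_k=D$. Expand both $\phi_k^0(\xi_{ik})$ and the values $\phi_k^0(\bar\delta_j)$, for $i\le j<i+k$, about $\langle\bar\delta\rangle_{ik}$. With $\phi_k^{0\prime\prime}=2m_k+O(\rho^2b_k)$ and $\bar\delta'=B/M+O(\rho^2)$, this gives
$$\begin{aligned}\sum_i\phi^0_k(\xi_{ik})={}&\sum_i\big[\phi_k^0(\bar\delta_i)+e_i\phi_k^{0\prime}(\bar\delta_i)\big]-\beta m_k\mathcal V_k+m_k\sum_i\langle e\rangle_{ik}^2\\&+O(\rho^2b_k)\big(\mathcal V_k+\|e\|^2\big)+O\big(b_k\sqrt{\mathcal V_k}\,\|e\|\big).\end{aligned}\tag{10}$$
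The last term is the Cauchy-Schwarz bound for replacing $\phi_k^{0\prime}(\langle\bar\delta\rangle_{ik})$ by $\phi_k^{0\prime}(\bar\delta_j)$.

Now $\sum_kb_k\mathcal V_k\le C(D+G)$. For $\kappa=0$ this holds because $b_k\propto m_k$, and for $\kappa>0$ it follows from Eq. (5). Splitting the sum at $k=\rho^{-1/2}$ gives
$$\sum_kb_k\sqrt{\mathcal V_k}\le C\sqrt{\rho G}+C\Big(\sum_{k>\rho^{-1/2}}b_k\Big)^{1/2}\sqrt{D+G}.$$
The errors in Eq. (10) are therefore negligible.

When Eqs. (9) and (10) are added, the terms linear in $e_i$ cancel, because $\partial_\delta\Phi(\bar\delta_i,\sigma_i)=0$. Up to a negligible error,
$$H=\sum_iw(\sigma_i)+Q-\beta D+e\cdot\mathsf Me .$$
The bound $e\cdot\mathsf Me\ge m_1\|e\|^2$ gives the lower estimate in Eq. (6), and the choice $e=0$ gives the upper one. ∎

## III. Results and discussion

### A. Transition point for $\alpha\le2$

Throughout this subsection $g>0$, $\rho$ is small, and ground states are minimizers of $H$ in the strip.

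#### 1. Parabolic confinement

**Theorem 1.** *For $\alpha=2$ the ground state is the chain if $\upsilon\ge\upsilon_c$ and a uniform zig-zag if $\upsilon<\upsilon_c$. Near the threshold, $y_i^2\simeq(\upsilon_c^2-\upsilon^2)/2g$.*

*Proof.* Let $\sigma_z$ minimize $w$ on $[0,\rho^2]$. Since $w''\ge g$, we have $w(\sigma)-w(\sigma_z)\ge\frac g2(\sigma-\sigma_z)^2$. Use Eq. (5) for $j\le\rho^{-1/2}$, and $\Delta_j\le4\sum_i(\sigma_i-\sigma_z)^2$ for larger $j$. Then $D$ is a vanishing fraction, as $\rho\to0$, of $G+\sum_i(\sigma_i-\sigma_z)^2$. Equations (6) and (7) give
$$H\ge Nw(\sigma_z)+\tfrac g4\sum_i(\sigma_i-\sigma_z)^2+\tfrac12h^2G .$$
The uniform state attains $Nw(\sigma_z)$, and no other state does. ∎

For $g<0$, small zig-zags already have negative enthalpy at $\upsilon_c$, which is the first-order behavior of Refs. [6,7]. For pure power laws the boundary is thus $n_*$. Reference [6] places it at $n=2$, and the two agree for integer $n$.

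#### 2. Maxwell point and droplet size

Let $\alpha=2-\varepsilon$ with $\varepsilon>0$ small. The chain and a uniform zig-zag have equal enthalpy at the Maxwell point $\upsilon_{\rm M}$, where $w(\sigma_{\rm M})=w'(\sigma_{\rm M})=0$. With $\tilde P=P/\sigma$, these conditions read
$$\sigma_{\rm M}\tilde P'(\sigma_{\rm M})=\tfrac\varepsilon2\big[\upsilon_c^2-\tilde P(\sigma_{\rm M})\big],\qquad \upsilon_{\rm M}^2=\sigma_{\rm M}^{\varepsilon/2}\big[\upsilon_c^2-\tilde P(\sigma_{\rm M})\big].$$
They have one small solution, $\sigma_{\rm M}=(\varepsilon\upsilon_c^2/2g)\,[1+O(\varepsilon)]$.

We measure the distance from this point by $\mu$, defined through $\upsilon^2=\upsilon_{\rm M}^2+\beta\sigma_{\rm M}^{2-\alpha/2}\mu$. Let $\mu_*$ be the smallest $\mu$ for which the chain is a ground state for every $N$. Define
$$I=\int_0^1\sqrt{v-1-\ln v}\,dv\approx0.55,\qquad T=\frac{2hI\sqrt g}{\beta\sqrt{\sigma_{\rm M}}}\simeq\frac{2\sqrt2\,hIg}{\beta\upsilon_c\sqrt\varepsilon}.$$
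A *run at level $t$* is a maximal block of consecutive particles with $y_i^2>t\sigma_{\rm M}$. Below, $o(1)$ tends to zero when first $\varepsilon\to0$ and then $\rho\to0$, uniformly in $N$.

**Theorem 2.** *Let $\rho$, and then $\varepsilon$, be sufficiently small.*

*(a) If $\kappa>0$ or $n>2$, then $\mu_*=0$ exactly. For $\upsilon>\upsilon_{\rm M}$ the only ground state is the chain. For $\upsilon<\upsilon_{\rm M}$ it is the uniform zig-zag that minimizes $w$, as long as this does not touch the walls. At $\upsilon_{\rm M}$ the two are degenerate, with a relative density jump $\simeq B\sigma_{\rm M}/M$.*

*(b) If $\kappa=0$ and $1<n<2$, then*
$$\mu_*=[1+o(1)]\frac{\ell_*^{1-n}}{n-1},\qquad \ell_*=\big[(2-n)T\big]^{1/(2-n)}\propto\varepsilon^{-1/(4-2n)}.\tag{11}$$
*One zig-zag droplet of $\ell_*$ particles attains this threshold to leading order. Conversely, let $\mu=[1-o(1)]\mu_*$, and take any configuration with $y\neq0$ and $H\le0$. All but a fraction $o(1)$ of its particles with $y_i^2>\sigma_{\rm M}/2$ lie in runs at level $\frac12$ of length $[1+o(1)]\ell_*$.*

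*(c) If $\kappa=0$ and $n=2$, then $\ln(1/\mu_*)=[1+o(1)]T$, with $T\simeq(2\pi I/5)\,\varepsilon^{-1/2}$. At $\mu=\mu_*^{1+o(1)}$, every configuration with $y\ne0$ and $H\le0$ has, at some level $t\in(0,1)$, a run of length $\exp([1+o(1)]T)$.*

We first need the shape of $w$. Put $v=\sigma/\sigma_{\rm M}$ and $W(v)=v(v-1-\ln v)$. At the Maxwell point,
$$\frac w\sigma=\sigma_{\rm M}\tilde P'(\sigma_{\rm M})\left[\frac{v^{-\varepsilon/2}-1}{\varepsilon/2}+v-1\right]+O\big(\sigma_{\rm M}^2(v-1)^2\big).$$
The bracket is at least $v-1-\ln v$, and $(v-1)^2\le2(1+v)(v-1-\ln v)$. Hence, for general $\mu$,
$$w\ge[1-O(\rho^2)]\,g\sigma_{\rm M}^2W(v)+\beta\sigma_{\rm M}^2\mu\,v^{\alpha/2}.\tag{12}$$
For $0\le v\le1$ the two sides differ by $o(\sigma_{\rm M}^2)$, and they coincide at $v=0$ and $v=1$.

#### 3. Short-range interactions: proof of (a)

Since $H$ increases with $\upsilon$ unless $y=0$, it suffices to treat $\upsilon\le\upsilon_{\rm M}$. Let $\sigma_z\in(0,\rho^2)$ minimize $w$, and put $W_z=w-w(\sigma_z)$. Taylor's formula gives $W_z=(\sigma-\sigma_z)^2(K-Y)$, where
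$$K(\sigma)=\int_0^1(1-t)P''(\sigma_t)\,dt,\qquad Y(\sigma)=\frac{\alpha\varepsilon\upsilon^2}{4}\int_0^1(1-t)\,\sigma_t^{\alpha/2-2}dt,$$
and $\sigma_t=\sigma_z+t(\sigma-\sigma_z)$.

Here $K(0)=g+O(\rho^2)$ and $K(\sigma)-K(0)=O(\sigma)$. The function $Y$ is convex and decreasing, with $Y(\sigma_z)=\frac\alpha4Y(0)$. Therefore
$$Y(\sigma)\le Y(0)\big[1-\tfrac12\min(\sigma/\sigma_z,1)\big]\le Y(0)\big[1-\sigma/(2\rho^2)\big].$$
Also $Y(0)\le K(0)$, because $W_z(0)\ge0$. For small $\rho$ we obtain
$$W_z(\sigma)\ge\frac{g}{4\rho^2}\,\sigma(\sigma-\sigma_z)^2.\tag{13}$$

Let $\Theta_i=(\sigma_i-\sigma_z)|\sigma_i-\sigma_z|$. Then $(\sigma_i-\sigma_j)^2\le2|\Theta_i-\Theta_j|$, so $\Delta_j\le2j\sum_i|\Theta_{i+1}-\Theta_i|$. On a given bond, let $\sigma$ be the larger end value and let $d=\big||y_{i+1}|-|y_i|\big|$, so that $d^2\le\Gamma_{i1}$. By Eq. (13),
$$|\Theta_{i+1}-\Theta_i|\le4\sqrt\sigma\,|\sigma-\sigma_z|\,d+4\rho^2d^2\le C\rho\,\big[W_z(\sigma)+d^2\big].$$
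In case (a) the sum $\sum_jjJ_j$ converges, so $D\le C\rho\,[\sum_iW_z(\sigma_i)+G]$. Equations (6) and (7) now give
$$H\ge Nw(\sigma_z)+\tfrac12\sum_iW_z(\sigma_i)+\tfrac12h^2G .$$
The ground states are therefore exactly the uniform states that minimize $w$. ∎

#### 4. Long-range interactions: proof of (b) and (c)

For a sharp droplet of $\ell$ particles, $D=\sigma_{\rm M}^2\Pi(\ell)$ with
$$\Pi(\ell)=2\sum_jJ_j\min(j,\ell)\sim\begin{cases}\dfrac{\ell^{2-n}}{(2-n)(n-1)},&n<2,\\[2mm] \ln\ell,&n=2.\end{cases}$$
A wall costs $\tau=hI\sqrt g\,\sigma_{\rm M}^{3/2}$, and $2\tau=\beta\sigma_{\rm M}^2T$. We bound $H$ from both sides by the droplet energy $\beta\sigma_{\rm M}^2[T+\mu\ell-\Pi(\ell)]$.

Fix a small $\theta>0$, and let $\theta'$ denote quantities that vanish when $\varepsilon\to0$, then $\rho\to0$, then $\theta\to0$. Since $H$ increases with $\mu$, it is enough to consider $\mu\ge0$ that tends to zero with $\varepsilon$.

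*Lower bound.* For $t\in[\theta,1-\theta]$, let $\mathbf 1_i$ indicate that $v_i=\sigma_i/\sigma_{\rm M}$ exceeds $t$. Then $(v_i-\mathbf 1_i)^2\le C_\theta W(v_i)$. We make three estimates.

(i) For every $j$,
$$\Delta_j\le\sigma_{\rm M}^2\Big[(1+\theta)\sum_{\rm runs}2\min(j,\ell)+C_\theta\sum_iW(v_i)\Big].$$
Using this for $j>\rho^{-1/2}$ and Eq. (5) otherwise, we get
$$D\le(1+\theta)\sigma_{\rm M}^2\sum_{\rm runs}\Pi(\ell)+o(1)\Big[\sigma_{\rm M}^2\sum_iW(v_i)+G\Big].$$

(ii) Since $W$ has a positive minimum on $[\theta,1-\theta]$,
$$\sum_iv_i^{\alpha/2}\ge(1-\theta)\sum_{\rm runs}\ell-C_\theta\sum_iW(v_i).$$

(iii) Let $u_i=\sqrt{v_i}$. Each bond satisfies
$$\tfrac12g\sigma_{\rm M}^2\big[W(v_i)+W(v_{i+1})\big]+h^2\sigma_{\rm M}(u_{i+1}-u_i)^2\ge[1-o(1)]\,\frac\tau I\int\sqrt{t-1-\ln t}\,dt,$$
where the integral covers the levels in $[\theta,1-\theta]$ that the bond crosses. If $|u_{i+1}-u_i|\le\varepsilon^{1/4}$, this follows from the arithmetic-geometric mean inequality, the continuity of $W$, and $2\sqrt{W(u^2)}\,du=\sqrt{t-1-\ln t}\,dt$. Otherwise the gradient term alone suffices, because $\varepsilon^{1/4}\gg\sqrt{\sigma_{\rm M}}$. Each run accounts for two crossings.

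Let an overbar denote the average over $t\in[\theta,1-\theta]$ with weight $\sqrt{t-1-\ln t}$. Insert (i)–(iii) into Eqs. (6), (7) and (12), holding back a fraction $\theta$ of the positive terms:
$$H\ge\beta\sigma_{\rm M}^2\,\overline{\sum_{\rm runs}\big[(1-\theta')(T+\mu\ell)-(1+\theta')\Pi(\ell)\big]}+\theta\Big[g\sigma_{\rm M}^2\sum_iW(v_i)+h^2G\Big].\tag{14}$$
If all particles lie above level $t$, the sum over runs is replaced by $(1-\theta')\mu N$.

*Upper bound.* The infimum of $\int[U'^2+W(U^2)]\,dz$ over profiles rising from 0 to 1 is $2\int_0^1\sqrt{W(u^2)}\,du=I$. Choose a smooth monotone profile within $\theta$ of this value that is constant outside a bounded interval. With the wall width $\lambda=h/\sqrt{g\sigma_{\rm M}}\propto\varepsilon^{-1/2}$, set
$$y_i=(-1)^i\sqrt{\sigma_{\rm M}}\;U(i/\lambda)\,U\big((\ell-i)/\lambda\big),\qquad N\gg\ell\gg\lambda .$$
For each $k$, $\Gamma_k/G\to k^2$, so dominated convergence gives $Q/G\to h^2$. The two walls thus cost $2\tau(1+\theta')$.

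Also $\Delta_j\ge\sigma_{\rm M}^2[2\min(j,\ell)-C_\theta\lambda]$ for $j\le N/2$. Hence $D\ge(1-\theta')\sigma_{\rm M}^2\Pi(\ell)$, provided $\ell/\lambda\to\infty$ for $n<2$, or $\ln\ell/\ln\lambda\to\infty$ for $n=2$. Equation (6) gives
$$H_{\min}\le\beta\sigma_{\rm M}^2\big[(1+\theta')(T+\mu\ell)-(1-\theta')\Pi(\ell)\big].\tag{15}$$

*Optimization for $n<2$.* The maximum of $[\Pi(\ell)-T]/\ell$ lies asymptotically at $\ell_*$, and $\ell_*\gg\lambda$ because $n>1$. Equations (14) and (15) then give Eq. (11).

Near the threshold, the contribution of a run to the sum in Eq. (14) is at least $\ell\mu_*[(1-\theta')Z(\ell/\ell_*)-\theta']$, where
$$Z(z)=1+\frac{n-1}{(2-n)z}-\frac{z^{1-n}}{2-n}.$$
This function vanishes only at $z=1$, diverges at $0$, and tends to $1$ at infinity.

Suppose that $H\le0$ and $y\neq0$, and let $N_t$ count the particles above level $t$. The last term of Eq. (14) gives $\sum_iW(v_i)\le C_\theta\mu_*\overline{N_t}$. As $\mu_*\to0$, all the $N_t$ agree to leading order. The first term gives $\overline{\sum_{\rm runs}\ell Z}\le\theta'\,\overline{N_t}$.

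There are therefore levels $t_-<\frac12<t_+$ at which almost all the counted particles lie in runs of length $(1\pm\theta')\ell_*$. A particle's run at level $\frac12$ contains its run at $t_+$ and is contained in its run at $t_-$. This proves (b).

*Optimization for $n=2$.* If $H\le0$ and $y\neq0$, some run in Eq. (14) has a nonpositive bracket. That requires $\ln\ell\ge(1-\theta')T$ and $\mu\le C(\ln\ell)/\ell$. Conversely, Eq. (15) is negative for $\ln\ell=(1+\theta')T$ and $\mu=1/\ell$, with a suitable $\theta'$.

These statements give the threshold and the run length in (c). The value of $T$ follows from $\upsilon_c^2=\pi^4/24$, $h^2=\pi^2/12$, $g=\pi^6/360$ and $\beta=\pi^4/36$. ∎

The mechanism is as follows. A zig-zag region is denser than the chain, and a finite region avoids part of the long-range repulsion of its excess density. For $n\le2$ this saving grows without bound with $\ell$, so it eventually pays for the two walls. For $n>2$ it is bounded and of order $\varepsilon^2$, while a wall costs of order $\varepsilon^{3/2}$.

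The unscreened Coulomb case is not covered, since $M$ diverges. Replacing $M$ by $\ln\ell$ suggests droplets of order $\varepsilon^{-1/2}\ln^2(1/\varepsilon)$ particles. This is an estimate that we have not proved.

### B. Case $\alpha>2$

We now remove the walls, fix $L=N$, and allow all $n\ge1$ and $\kappa\ge0$, including the Coulomb interaction. Energy differences are summed first over $i$ and then over $k$, which converges in all cases.

Consider the zig-zag $x_i=i$, $y_i=(-1)^i\sqrt{\sigma_z}$. Put $\hat s_k=4\sigma_z$ for odd $k$ and $\hat s_k=0$ for even $k$. Let $R_k=(k^2+\hat s_k)^{1/2}$, $\hat c_k=c(R_k)$ and $\mathcal U(\sigma)=\upsilon^2\sigma^{\alpha/2}$. The amplitude is the unique solution of
$$\mathcal U'(\sigma_z)=4\sum_{k\ \rm odd}\hat c_k .\tag{16}$$

**Theorem 3.** *Let $\gamma=\min(\alpha/2-1,1)$. There is an absolute constant $a_0>0$ such that, if $\sigma_z^\gamma\le a_0$, this zig-zag is the unique ground state, up to translation, for every even $N$.*

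Equation (16) gives $\sigma_z^{\alpha/2-1}\le2\upsilon_c^2/(\alpha\upsilon^2)$. In our units $\upsilon^2\propto\eta^{-n-\alpha}$, while $\upsilon_c$ stays bounded. The hypothesis therefore holds at low density for every $\alpha>2$, $n$ and $\kappa$.

*Proof.* Here all constants are absolute. Write $x_{ik}=x_{i+k}-x_i$, so that $\sum_i(x_{ik}-k)=0$. By Eq. (16), the energy relative to the zig-zag is
$$\Delta E=\sum_{k,i}\hat\phi_{ik}+\sum_k(-1)^{k+1}\hat c_k\Gamma_k+\sum_i\mathcal B(\sigma_i),\tag{17}$$
where
$$\hat\phi_{ik}=f(x_{ik}^2+s_{ik})-f(R_k^2)+2k\hat c_k(x_{ik}-k)+\hat c_k(s_{ik}-\hat s_k),$$
$$\mathcal B(\sigma)=\mathcal U(\sigma)-\mathcal U(\sigma_z)-\mathcal U'(\sigma_z)(\sigma-\sigma_z).$$
Let $q_k(e)=\min(e^2/k^2,|e|)$ and $S=\sum_iq_1(\sigma_i-\sigma_z)$. We bound the three terms in turn, using the fact that $r^3c(r)$ is nonincreasing.

*Pair terms.* This monotonicity gives
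$$f(R^2)-f(R_k^2)+\hat c_k(R^2-R_k^2)\ge\hat c_k\big(R^2+2R_k^3/R-3R_k^2\big)\ge0 .$$
Hence $\hat\phi_{ik}\ge\hat c_kk^2\,\Xi(x_{ik}/k,s_{ik}/k^2)$, where
$$\Xi(x,s)=\frac{2(1+s_0)^{3/2}}{\sqrt{x^2+s}}+s+2x-4-3s_0\ \ge\ -(x-1)^2$$
and $s_0=\hat s_k/k^2$, which we may take to be at most $0.01$. Put $e=s-s_0$. There are three cases.

- For $x\ge\frac12$ we have $\partial_x^2\Xi(x,s_0)\ge2/x^3$, so $\Xi(x,s_0)\ge(x-1)^2/x$. Also $|\partial_s\Xi(x,s_0)|\le|1-x^{-3}|\le7|x-1|/x$. Convexity in $s$ then gives $\Xi\ge-25\,q_1(e)$.
- For $x<\frac12$ and $s\le0.06$, we have $\Xi\ge2(x^2+0.06)^{-1/2}+2x-4.03>0$.
- For $x<\frac12$ and $s>0.06$, we have $e>0.05$ and $\Xi\ge-1\ge-400\,q_1(e)$.

Thus $\hat\phi_{ik}\ge-400\,\hat c_k\,q_k(s_{ik}-\hat s_k)$. Moreover, if $s_{ik}=\hat s_k$, then $\hat\phi_{ik}>0$ unless $x_{ik}=k$.

Let $\sigma$ be the larger of $\sigma_i$ and $\sigma_{i+k}$, so that $\Gamma_{ik}\le4\sigma$. If $\sigma\le2\sigma_z$, then $q_k(\Gamma_{ik})\le8\sigma_z\Gamma_{ik}/k^2$. Otherwise $q_k(\Gamma_{ik})\le64\,q_1(\sigma-\sigma_z)$. Using Eq. (8), $\Gamma_k\le k^2G$ and $\hat c_k\le\hat c_1R_1^3/k^3$, we find
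$$\sum_{k,i}\hat\phi_{ik}\ge-C\hat c_1(\sigma_zG+S).$$

*Gradient terms.* We have $\hat c_2\Gamma_2\le\frac12R_1^3\hat c_1G$. For even $k\ge4$, the inequality $\sqrt{\Gamma_k}\le\sqrt{\Gamma_{k-1}}+\sqrt G$ gives
$$\hat c_{k-1}\Gamma_{k-1}-\hat c_k\Gamma_k\ge-\frac{G}{\hat c_k^{-1}-\hat c_{k-1}^{-1}}\ge-\frac{\hat c_1R_1^3\,G}{k^3-R_{k-1}^3}.$$
Since $\sum_{k\ge4}[k^3-(k-1)^3]^{-1}<1/9$, the second term of Eq. (17) is at least $\hat c_1G/3$ for small $\sigma_z$.

*Confinement.* By the concavity of $\sigma^\gamma$,
$$\frac{|\mathcal B'(\sigma)|}{\mathcal U'(\sigma_z)}\ge\big|(\sigma/\sigma_z)^\gamma-1\big|\ge(\sigma_z^{-\gamma}-1)\min(|\sigma-\sigma_z|,1).$$
Integrating and using $\mathcal U'(\sigma_z)\ge4\hat c_1$ gives $\sum_i\mathcal B(\sigma_i)\ge2\hat c_1(\sigma_z^{-\gamma}-1)S$.

Together these bounds give
$$\Delta E\ge\hat c_1\Big[\big(\tfrac13-C\sigma_z\big)G+\big(2\sigma_z^{-\gamma}-C\big)S\Big].$$
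Both coefficients are positive for small $a_0$, so $\Delta E\ge0$. Equality forces $G=S=0$. Then $s_{ik}=\hat s_k$, and the strict positivity of $\hat\phi_{ik}$ forces equal spacings. ∎

## IV. Conclusions

For $\alpha>2$ we proved that the zig-zag is the unique low-density ground state, for every screened or unscreened power law with $n\ge1$.

For $\alpha\le2$ we reduced the particle problem in a narrow strip to a nonlocal Ginzburg-Landau functional whose error vanishes on uniform states. When $g>0$ the parabolic transition is continuous. Just below $\alpha=2$, the number of particles that leave the chain together depends on the range of the interaction:

| Interaction, with $g>0$ | Particles leaving together at $\alpha=2-\varepsilon$ |
|---|---|
| $\kappa>0$, or $\kappa=0$ with $2<n<n_*$ | all of them, at the exact Maxwell point |
| $\kappa=0$, $n=2$ | $\exp\{[1+o(1)]\,(2\pi I/5)\,\varepsilon^{-1/2}\}$ |
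| $\kappa=0$, $1<n<2$ | $[(2-n)T]^{1/(2-n)}\propto\varepsilon^{-1/(4-2n)}$ |

In none of these cases is the first instability a single-particle jump.

The results for $\alpha\le2$ have limits. The trial states, and hence the instabilities they produce, do not need the walls. The lower bounds do, and we have not excluded that in an open channel a defect with displacements comparable to the lattice spacing appears first. Theorem 2 also says nothing about $\alpha$ well below 2, where the single-particle jumps reported in Refs. [3,4] may be the first instability. The case $g=0$ and the unscreened Coulomb interaction with $\alpha\le2$ are not treated rigorously here.
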